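\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\states}{\varOmega}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\BIS}{\mathsf{\#BIS}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[Mixing of the Ge-\v Stefankovi\v c Process]{The exact range of rapid mixing\\
of the Ge-\v Stefankovi\v c Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ge and \v Stefankovi\v c proposed a Markov chain for sampling edge subsets~$A$ of a
bipartite graph with weight $\lambda^{\rk A}\mu^{|A|}$, and conjectured that it mixes
rapidly for all fixed $\lambda,\mu>0$. Goldberg and Jerrum used dense graphs to refute
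this at $(\lambda,\mu)=(\frac12,1)$, the point that counts independent sets. We settle
the conjecture at every point. If $\lambda\geq1$, the chain mixes in polynomial time on
all bipartite graphs. If $\lambda<1$, it takes exponential time on a family of graphs of
bounded degree. At $(\frac12,1)$ we also find the exact degree threshold: the mixing time
can be exponential at maximum degree six, but it is polynomial whenever the degrees on one
side of the bipartition are at most five. The lower bounds apply to every chain that
changes at most a small constant fraction of the edges in a step.
\end{abstract}

\maketitle

\section{Overview}\label{sec:overview}

Our subject is the following sampling problem, which has two parameters $\lambda,\mu>0$.
\begin{description}
\item[\it Name] $\mathsf{RWS}(\lambda,\mu)$, for ``rank weighted subgraphs''.
\item[\it Instance] A bipartite graph $G=(U\cup V,E)$, with $N$ vertices and $m$ edges.
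\item[\it Output] A set $A\subseteq E$, drawn with probability proportional to
$\lambda^{\rk A}\mu^{|A|}$.
\end{description}
Here $\rk A$ is the rank over $\Ftwo$ of the $U\times V$ adjacency matrix of~$A$. The
problem is due to Ge and \v Stefankovi\v c~\cite{GS}, and the normalising constant is their
graph polynomial $R_2'(G;\lambda,\mu)$. They showed that $G$ has exactly
$2^{N-m}R_2'(G;\frac12,1)$ independent sets. An efficient sampler at $(\frac12,1)$ would
therefore yield a fully polynomial randomised approximation scheme (FPRAS) for $\BIS$,
the problem of counting independent sets in a bipartite graph. Many counting problems are
equivalent to $\BIS$~\cite{DGGJ}, and the existence of such a scheme is a long-standing question.

The natural Markov chain for $\mathsf{RWS}(\lambda,\mu)$ adds or removes one edge at a
time. Following~\cite{GJ}, we call it the GS Process. Ge and \v Stefankovi\v c conjectured that it
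mixes in polynomial time for all fixed $\lambda,\mu>0$ \cite[Conjecture~1]{GS}, and
proved this for trees. Bordewich and Kang~\cite{BK} extended their result to graphs of
bounded tree-width. Goldberg and Jerrum~\cite{GJ} then disproved the conjecture at
$(\frac12,1)$, by constructing graphs on which the mixing time is $\exp(\Omega(N))$. Those
graphs have $\Theta(N^2)$ edges, and their paper leaves open the possibility of rapid mixing on
restricted classes. As far as we know, no counterexample of bounded degree has appeared
since, and the conjecture has not been decided at any other point with $\lambda\neq1$.

For the single site chain on independent sets, or Glauber dynamics, the effect of the
degree is well understood. Dyer, Frieze and Jerrum~\cite{DFJ} proved that it can be
exponentially slow at degree six. Liu and Lu~\cite{LL} gave an approximation scheme for
$\BIS$ when one side has degrees at most five, and Chen, Liu and Yin~\cite{CLY} showed
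that Glauber dynamics mixes rapidly under the same hypothesis. Neither result about Glauber
dynamics applies directly to the GS Process, which has a different state space and was proposed as a way
around the bottleneck between left-heavy and right-heavy independent sets.

We prove two dichotomies. The first decides the conjecture over its whole range.
\begin{itemize}
\item If $\lambda<1$ then, for every $\mu>0$, the GS Process has mixing time
$\exp(\Omega(N))$ on a family of graphs of bounded degree (Theorem~\ref{thm:slow}).
\item If $\lambda\geq1$ then, for every $\mu>0$, it has mixing time $O(m^4)$ on all
bipartite graphs, and there is an FPRAS for $R_2'(G;\lambda,\mu)$ (Theorem~\ref{thm:fast}).
\end{itemize}
The second concerns the point $(\frac12,1)$, and covers every pair of degree bounds on
the two sides.
\begin{itemize}
\item The mixing time is $\exp(\Omega(N))$ on a family of graphs of maximum degree six
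(Theorem~\ref{thm:six}).
\item It is polynomial if one side has degrees at most five, whatever the degrees on the
other side (Theorem~\ref{thm:five}).
\end{itemize}
We do not claim that our polynomial bounds are tight, and we do not determine the degree
threshold at other points with $\lambda<1$.

The proofs draw on earlier work as follows. The graphs in \S\ref{sec:slow} are those
of~\cite{GJ}, with an expander in place of the complete bipartite graph. In
\S\ref{sec:fast} we express $\rk A$ as the rank of a transversal in a matroid whose
elements come in pairs. This gives access to the transport method that
OpenAI~\cite{OAI} recently used to count common bases of two matroids (for that problem see also
Chen and Liu~\cite{CL}). The method rests on the Lorentzian polynomials of Br\"and\'en and
Huh~\cite{BH}, which were developed independently as log-concave polynomials by Anari,
Liu, Oveis Gharan and Vinzant~\cite{ALOV}. The chain in~\cite{OAI} runs on an enlarged
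state space with learned weights; for fixed~$\lambda$ we can do without both. In
\S\ref{sec:six} we start from the random graphs of~\cite{DFJ}, and show that the number of
isolated vertices of~$A$, suitably weighted, reveals which side the independent set favours. Finally,
\S\ref{sec:five} shows that on every bipartite graph the GS Process at $(\frac12,1)$ is at most polynomially
slower than Glauber dynamics.

\section{The Ge-\v Stefankovi\v c Process}\label{sec:process}

Fix $\lambda,\mu>0$; implied constants may depend on them. Let $\states=2^E$, and let
$\pi(A)=\lambda^{\rk A}\mu^{|A|}/R_2'(G;\lambda,\mu)$. From state~$A$, the GS Process
picks $e\in E$ uniformly at random, and moves to the symmetric difference $A\oplus e$ with
probability $\frac12\min\{1,\pi(A\oplus e)/\pi(A)\}$. Otherwise it stays at~$A$. Put
$$
K=\max\{\lambda,\lambda^{-1}\}\max\{\mu,\mu^{-1}\}.
$$
Changing one entry of a matrix changes its rank by at most one, so
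$\pi(A\oplus e)\geq\pi(A)/K$, and consequently $\pi(A)\geq(2K)^{-m}$.

The \emph{mixing time}~$\tau$ of an ergodic chain is the number of steps it needs, from
the worst initial state, to come within total variation distance $1/\mathrm e$ of
stationarity. As in \cite{DFJ,GJ}, a chain on~$\states$ is \emph{$d$-cautious} if no
transition changes more than $d$~edges. The GS Process is $1$-cautious. Our lower bounds
come from the following form of the conductance argument.

\begin{lemma}\label{lem:barrier}
Suppose $w:\states\to\mathbb R$ changes by at most~$L$ when one edge is flipped, and that
$dL\leq a_1-a_0$. Then every ergodic $d$-cautious chain with stationary distribution~$\pi$
satisfies
$$
\tau\geq\frac{\min\{\pi(w<a_0),\,\pi(w>a_1)\}}{8\,\pi(a_0\leq w\leq a_1)}.
$$
\end{lemma}

\begin{proof}
By \cite[Claim~2.3]{DFJ}, if $\pi(S)\leq\frac12$ and every transition out of~$S$ starts
or ends in~$C$, then $\tau\geq\pi(S)/8\pi(C)$. Take $C=\{a_0\leq w\leq a_1\}$, and take
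$S$ to be the less likely of $\{w<a_0\}$ and $\{w>a_1\}$.
\end{proof}

For upper bounds we use the relaxation time $\trel$ of a reversible chain with
nonnegative eigenvalues. This is the least constant such that the variance of every function is at
most $\trel$ times its Dirichlet form. If the smallest stationary probability is
$\pi_{\min}$, then $\tau\leq\lceil\trel\ln(\mathrm e/\pi_{\min})\rceil$ and $\trel\leq1+4\tau$
\cite[\S12.2]{LP}. For $F:\states\to\mathbb R$, write
$$
\nabla_eF(A)=F(A\oplus e)-F(A),\qquad \Dir(F)=\sum_{e\in E}\Ex_\pi(\nabla_eF)^2.
$$
The Dirichlet form of the GS Process is at least $\Dir(F)/4Km$, which gives the next lemma.

\begin{lemma}\label{lem:poincare}
If $c\geq1$ and $\Var_\pi F\leq c\,\Dir(F)$ for all~$F$, then the GS Process has mixing time
$O(cm^2)$.
\end{lemma}

Since $0\leq\rk A\leq N/2$, the distribution~$\pi$ is within a factor $\exp(O(N))$ of a
product measure. So the lemma always applies with $c=\exp(O(N))$, and the lower bounds
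below have the largest possible order of exponent.

At $(\lambda,\mu)=(\frac12,1)$ there is a coupling with independent sets, due to Ge and
\v Stefankovi\v c~\cite{GS}. Call $I\subseteq U$ and $A\in\states$ \emph{consistent} if
every vertex of~$V$ is joined to~$I$ by an even number of edges of~$A$, that is, if $I$
lies in the left kernel of the matrix~$A$. Let $\varGamma(I)$ be the neighbourhood of~$I$
in~$G$. Each~$A$ is consistent with $2^{|U|-\rk A}$ sets~$I$. Each~$I$ is consistent with
$2^{m-|\varGamma(I)|}$ sets~$A$, and is the trace on~$U$ of $2^{|V|-|\varGamma(I)|}$
independent sets. Hence, in a uniformly random consistent pair, $A$ has
distribution~$\pi$, and $I$ is distributed as the trace on~$U$ of a uniformly random
independent set. We denote the latter distribution by~$\omega$.

\section{A counterexample for every $\lambda<1$}\label{sec:slow}

Suppose $\lambda<1$, and set
$$
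p_0=\frac{\lambda\mu}{1+\lambda\mu},\qquad p_1=\frac{\mu}{1+\mu},\qquad
\gamma=\frac{p_1-p_0}3>0,\qquad\theta=\max\{p_1,1-p_1\}.
$$
Choose $\varepsilon\in(0,1)$ with $\lambda^{-\varepsilon}\leq\exp(\gamma^2)$, and then an
integer $\Delta\geq16/\varepsilon^2$ with $\theta^{\Delta\varepsilon^2/2}\leq\lambda/4$.
For infinitely many~$k$ there is a $\Delta$-regular bipartite graph~$H$ on $k+k$ vertices
whose second largest eigenvalue is at most $2\sqrt\Delta$~\cite{MSS}. By the expander
mixing lemma, if $X$ and~$Y$ lie on opposite sides of~$H$ and $|X|,|Y|\geq\varepsilon k$,
then the number of edges between them is at least
\begin{equation}\label{eq:expander}
\Delta|X||Y|/k-2\sqrt{\Delta|X||Y|}\geq\Delta\varepsilon^2k/2.
\end{equation}

Let $Z_1=\lambda^k(1+\mu)^k$ and $Z_0=\lambda^\ell(1+\lambda\mu)^k$. The ratio $Z_0/Z_1$
exceeds~$1$ when $\ell=0$ and is less than~$1$ when $\ell=k$, so we can fix an integer
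$1\leq\ell\leq k$ with $\lambda Z_1\leq Z_0\leq Z_1$. To form the graph~$G_k$, take the
subgraph of~$H$ induced by one whole side~$V$ and a set~$U'$ of $\ell$~vertices from the
other side. Then add a set~$U''$ of $k$ new vertices and a perfect matching~$M$
between $U''$ and~$V$. Thus $G_k$ has at most $3k$ vertices and maximum degree at most
$\Delta+1$. We shall apply Lemma~\ref{lem:barrier} to $w(A)=|A\cap M|$.

Fix $A\cap M$, of size~$j$ say, and let $V'$ be the set of $k-j$ vertices of~$V$ that it
misses. The nonzero rows of~$A$ indexed by~$U''$ are the unit vectors of
$V\setminus V'$. So $\rk A=j+\rk B$, where $B$ is the $U'\times V'$ submatrix of~$A$. Let
$r=\min\{\ell,k-j\}$, and include the edges outside~$M$ independently with
probability~$p_1$. We claim that
\begin{equation}\label{eq:rank}
\lambda^r\leq\Ex\,\lambda^{\rk B}\leq2\lambda^{r-\varepsilon k}.
\end{equation}
The first inequality holds because $\rk B\leq r$. For the second, suppose
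$\rk B\leq r-\varepsilon k$. Take a nonsingular, possibly empty, submatrix of~$B$ of
order $\rk B$, and let $X$ and~$Y$ be the remaining rows and columns. Then
$|X|,|Y|\geq\varepsilon k$. Also the Schur complement vanishes, so the entries in
$X\times Y$ take values prescribed by the other entries of~$B$. For given $X$ and~$Y$ this
has probability at most $\theta^{\Delta\varepsilon^2k/2}\leq(\lambda/4)^k$,
by~\eqref{eq:expander}. There are at most $4^k$ pairs $(X,Y)$, so
$\Pr(\rk B\leq r-\varepsilon k)\leq\lambda^k\leq\lambda^r$, and \eqref{eq:rank} follows.

Now sum over the choices of $A\cap M$. Apart from a factor that does not depend on~$j$, the
probability $\pi(w=j)$ lies between $W(j)$ and $2\exp(\gamma^2k)W(j)$, where
$$
W(j)=\binom kj\mu^j\lambda^{\min\{\ell+j,\,k\}}
=\max_{i\in\{0,1\}}Z_i\binom kjp_i^{\,j}(1-p_i)^{k-j}.
$$
The minimum has become a maximum because $\lambda<1$, and the result has two peaks. Put
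$a_0=(p_0+\gamma)k$ and $a_1=(p_1-\gamma)k$, so that $a_1-a_0=\gamma k$. By Hoeffding's
inequality,
$$
\sum_{a_0\leq j\leq a_1}W(j)\leq2Z_1\exp(-2\gamma^2k),
$$
while for large~$k$ each of $\sum_{j<a_0}W(j)$ and $\sum_{j>a_1}W(j)$ is at least
$\lambda Z_1/2$. Lemma~\ref{lem:barrier}, with $L=1$, now gives our first result.

\begin{theorem}\label{thm:slow}
Let $0<\lambda<1$ and $\mu>0$, let $\gamma$ and the bounded-degree graphs~$G_k$ be as
above, and let $k$ be large. If $d\leq\gamma k$, then every ergodic $d$-cautious chain with
stationary distribution~$\pi$ on~$G_k$ has mixing time at least
$\lambda\exp(\gamma^2k)/64$. In particular, the GS Process has mixing time $\exp(\Omega(N))$
on these graphs.
\end{theorem}

\section{Rapid mixing for every $\lambda\geq1$}\label{sec:fast}

Now let $\lambda\geq1$, and let $G$ be any bipartite graph. We begin by encoding $\rk A$
in a matroid on the ground set $E\times\{0,1\}$. In the space $\Ftwo^V\oplus\Ftwo^E$, with
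unit vectors $\unit_v$ and $\unit_e$, represent the two copies of the edge $e=uv$, where $v\in V$, by
$$
(e,0)\mapsto\unit_e,\qquad(e,1)\mapsto\unit_e+\unit_v.
$$
Let $R$ be the span of the vectors $\sum_{e\ni u}\unit_e$ for $u\in U$. For
$X\subseteq E\times\{0,1\}$, let $\rho(X)$ be the dimension of the span of~$X$ in the
quotient by~$R$. This is the rank function of a binary matroid. To $A\in\states$ we attach
the transversal $T_A=\{(e,1):e\in A\}\cup\{(e,0):e\notin A\}$.

\begin{lemma}\label{lem:encode}
For every $A\in\states$ we have $\rho(T_A)=\rk A+m-\dim R$.
\end{lemma}

\begin{proof}
Consider the linear map onto $\Ftwo^V$ that fixes each~$\unit_v$, and sends $\unit_{uv}$
to~$\unit_v$ if $uv\in A$ and to~$0$ otherwise. Its kernel has dimension~$m$ and is spanned
by~$T_A$. It sends $\sum_{e\ni u}\unit_e$ to row~$u$ of~$A$. So $T_A$ and~$R$ together
span a space of dimension $m+\rk A$.
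\end{proof}

For an $m$-subset $X$ of the ground set, define
$$
f(X)=\lambda^{\rho(X)}\mu^{|X\cap(E\times\{1\})|}.
$$
Then $\pi(A)$ is proportional to $f(T_A)$, and exchanging one element of~$X$ for another
changes~$f$ by a factor of at most~$K$.

We need the following facts about Lorentzian polynomials \cite[Theorems 2.10 and~4.10,
Corollary~2.11]{BH}. If $\rho$ is the rank function of a matroid on $2m$ elements and
$\lambda\geq1$, then $\sum_X\lambda^{\rho(X)}x_0^{2m-|X|}\prod_{a\in X}x_a$ is Lorentzian.
The class of Lorentzian polynomials is closed under nonnegative linear substitutions,
which include setting variables to zero, and under derivatives in nonnegative directions.
The Hessian of a quadratic Lorentzian polynomial has at most one positive eigenvalue.

Differentiating $m$~times in~$x_0$, setting $x_0=0$ and rescaling, we see that the
generating polynomial $\sum_{|X|=m}f(X)\prod_{a\in X}x_a$ is Lorentzian. This remains true
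when we condition on the states of some edges: differentiate in the chosen copy of each such
edge, and set the variable of the other copy to zero.

Suppose that the edges left unconditioned are numbered $0,1,\ldots,n$. We regard~$f$ as a
positive function on the $(n+1)$-subsets of $\{0,\ldots,n\}\times\{0,1\}$. Write $s=(0,0)$
and $t=(0,1)$, and order the indices as $s<t<1<\cdots<n$. For $\sigma\in\{0,1\}^n$, let
$T_\sigma=\{(k,\sigma_k):1\leq k\leq n\}$. The elements outside~$T_\sigma$ are $a_s=s$,
$a_t=t$, and $a_k=(k,1-\sigma_k)$ for $1\leq k\leq n$. Put
$$
f_i(\sigma)=f(T_\sigma\cup\{a_i\}),\qquad Z_s=\sum_\sigma f_s(\sigma),\qquad
Z_t=\sum_\sigma f_t(\sigma).
$$
Thus $f_s/Z_s$ and $f_t/Z_t$ are the distributions of edges $1,\ldots,n$ given that edge~$0$
is absent or present, respectively. For $k\geq1$ the function $f_k$ does not depend
on~$\sigma_k$. Let $C_k$ be the total $f$-weight of the sets that contain both $s$ and~$t$,
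neither copy of edge~$k$, and one copy of each remaining edge.

The next lemma is the construction underlying the transport lemma of \cite[\S4]{OAI},
rewritten as a flow on the cube $\{0,1\}^n$. The argument is from that paper, and we include it for
completeness.

\begin{lemma}\label{lem:flow}
There are functions $h_1,\ldots,h_n:\{0,1\}^n\to\mathbb R$ such that $h_k$ changes sign
when $\sigma_k$ is flipped, and
$$
\frac{f_s}{Z_s}-\frac{f_t}{Z_t}+\sum_{k=1}^nh_kf_k=0,\qquad
\sum_\sigma h_k(\sigma)^2f_k(\sigma)\leq\frac{2C_k}{Z_sZ_t}\quad(1\leq k\leq n).
$$
\end{lemma}

\begin{proof}
Let $S_k$ denote summation over $\sigma_{k+1},\ldots,\sigma_n$. Set $h_s=1/Z_s$ and
$h_t=-1/Z_t$, and define recursively
$$
h_k=-\frac{\sum_{i<k}h_i\,S_kf_i}{S_kf_k}.
$$
Then $h_k$ depends only on $\sigma_1,\ldots,\sigma_k$, and
$\sum_{i\leq k}h_i\,S_kf_i=0$. This identity also holds for $k=0$, where the sum is over
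$s$ and~$t$, and for $k=n$ it is the first assertion. By the identity for $k-1$, the numerator
of~$h_k$ sums to zero over~$\sigma_k$. The denominator does not depend on~$\sigma_k$, so
$h_k$ changes sign as required.

Fix~$k$. For distinct $i,j<k$ let
$$
c_{ij}(\sigma)=f\big((T_\sigma\setminus\{(k,\sigma_k)\})\cup\{a_i,a_j\}\big),
$$
and let $c_{ii}=0$. Put $q=\sum_{i,j<k}h_ih_j\,S_kc_{ij}$, which is a function of
$\sigma_1,\ldots,\sigma_{k-1}$.

Fix these $k-1$ coordinates too. Differentiate the generating polynomial of~$f$ in the
variables of $(i,\sigma_i)$, for $1\leq i<k$. For each $j>k$, apply
$\partial_{(j,0)}+\partial_{(j,1)}$ and then set both variables of edge~$j$ to zero. What
remains is a Lorentzian quadratic in the variables of $(k,0)$, $(k,1)$ and the $a_i$ with
$i<k$. Its Hessian has zero diagonal. The entry at $a_i,a_j$ is $S_kc_{ij}$; the entry at
$a_i,(k,\sigma_k)$ is $S_kf_i$; and the entry at $(k,0),(k,1)$ is $z=S_kf_k>0$. Let $y$
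be the value of $\sum_{i<k}h_i\,S_kf_i$ at $\sigma_k=0$, so that its value at
$\sigma_k=1$ is~$-y$. With respect to the Hessian, the vector $(h_i)_{i<k}$ and the unit
vectors of $(k,0)$ and $(k,1)$ have Gram matrix
$$
\begin{pmatrix}q&y&-y\\ y&0&z\\ -y&z&0\end{pmatrix}.
$$
This matrix has at most one positive eigenvalue, and it does have one because $z>0$. Its
determinant $-z(qz+2y^2)$ is therefore nonnegative. Hence
$$
\sum_{\sigma_k,\ldots,\sigma_n}h_k^2f_k=\frac{2y^2}z\leq-q.
$$

Finally, sum over $\sigma_1,\ldots,\sigma_{k-1}$. If $i<j$ and $1\leq j<k$, then
$h_ih_j\,S_kc_{ij}$ changes sign when $\sigma_j$ is flipped, since neither $h_i$ nor
$c_{ij}$ depends on~$\sigma_j$. All such terms cancel, leaving only those with
$\{i,j\}=\{s,t\}$. So the sum of~$-q$ is $-2h_sh_tC_k=2C_k/(Z_sZ_t)$.
\end{proof}

The weights $f_k$ and $C_k$ belong to sets that are not states of the GS Process. However,
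each of these sets is one exchange away from a state. Exchanging $a_k$ for~$s$ shows that
$f_k\leq Kf_s$, and exchanging $s$ for $(k,0)$ shows that $C_k\leq KZ_t$.

Write $\Ex_s$ and $\Ex_t$ for expectation under $f_s/Z_s$ and $f_t/Z_t$. For any function~$g$
on $\{0,1\}^n$, Lemma~\ref{lem:flow} gives
$$
\Ex_sg-\Ex_tg=-\sum_{k=1}^n\sum_\sigma h_kf_k\,g
=\frac12\sum_{k=1}^n\sum_\sigma h_kf_k\,\nabla_kg.
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:transport}
(\Ex_sg-\Ex_tg)^2\leq\frac14\bigg(\sum_{k=1}^n\frac{2C_k}{Z_sZ_t}\bigg)
\sum_{k=1}^n\sum_\sigma f_k(\nabla_kg)^2
\leq\frac{nK^2}2\sum_{k=1}^n\Ex_s(\nabla_kg)^2.
\end{equation}

Now let $F$ be a function of the states $(\sigma_0,\sigma)$ of all $n+1$ unconditioned
edges, and let $p=Z_s/(Z_s+Z_t)$ be the probability that $\sigma_0=0$. Taking
$g=F(0,\cdot)$ in~\eqref{eq:transport}, we find
\begin{align*}
\Var\big(\Ex(F\mid\sigma_0)\big)&=p(1-p)\big(\Ex_sF(0,\cdot)-\Ex_tF(1,\cdot)\big)^2\\
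&\leq2p(\Ex_sg-\Ex_tg)^2+2(1-p)\,\Ex_t(\nabla_0F)^2
\leq2mK^2\sum_{k=0}^n\Ex(\nabla_kF)^2.
\end{align*}
Reveal the $m$ edges of~$G$ one at a time. The variance of $F:\states\to\mathbb R$ is the
sum of the expected conditional variances of the $m$ resulting martingale increments.
Averaging the last inequality over the edges already revealed bounds each term by
$2mK^2\Dir(F)$. Therefore
$$
\Var_\pi F\leq2K^2m^2\,\Dir(F),
$$
and Lemma~\ref{lem:poincare} applies. The ratio
$R_2'(G-e;\lambda,\mu)/R_2'(G;\lambda,\mu)$ equals $\pi(e\notin A)$, which is at least
$1/(1+K)$. So $R_2'$ can be estimated from samples in the usual way, by deleting the edges
one at a time. We have proved the following.

\begin{theorem}\label{thm:fast}
Fix $\lambda\geq1$ and $\mu>0$. On every bipartite graph with $m$~edges, the GS Process has
mixing time $O(m^4)$. If $\lambda$ and~$\mu$ are rational, there is an FPRAS for
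$R_2'(G;\lambda,\mu)$.
\end{theorem}

\section{A counterexample of degree six}\label{sec:six}

For the rest of the paper, $(\lambda,\mu)=(\frac12,1)$. Let $|U|=|V|=n$, and let $G$ be the
union of six independent uniformly random perfect matchings between $U$ and~$V$, with
parallel edges merged. An independent set $I\cup J$, where $I\subseteq U$ and
$J\subseteq V$, has densities $\alpha=|I|/n$ and $\beta=|J|/n$. For $b,\delta>0$, define two
\emph{lobes}
$$
\{\alpha>b+\delta,\ \beta<b-\delta\}\quad\text{and}\quad\{\alpha<b-\delta,\ \beta>b+\delta\}.
$$
The next lemma is a variant of the bottleneck theorems in \cite{DFJ,MWW}, and the first
moment calculation in its proof comes from those papers. We need the barrier to be visible
from $\beta$ alone, and we need the two lobes to be nearly balanced.

\begin{lemma}\label{lem:lobes}
There are constants $b,\delta>0$ such that, with probability $1-o(1)$, the graph~$G$ has the
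following property. A uniformly random independent set lies in each lobe with probability
at least $\frac13\exp(-n^{2/3})$, and lies in neither with probability $\exp(-\Omega(n))$.
\end{lemma}

\begin{proof}
The expected number of independent sets with densities $(\alpha,\beta)$ is
$$
\binom n{\alpha n}\binom n{\beta n}
\bigg[\binom{(1-\beta)n}{\alpha n}\bigg/\binom n{\alpha n}\bigg]^6
\leq n^{O(1)}\exp\big(n\Phi(\alpha,\beta)\big),
$$
where, on the triangle $\alpha,\beta\geq0$, $\alpha+\beta\leq1$,
\begin{align*}
\Phi(\alpha,\beta)={}&-\alpha\ln\alpha-\beta\ln\beta+5(1-\alpha)\ln(1-\alpha)
+5(1-\beta)\ln(1-\beta)\\
&-6(1-\alpha-\beta)\ln(1-\alpha-\beta).
\end{align*}
The derivative
$$
\frac{\partial\Phi}{\partial\alpha}=\ln\frac{(1-\alpha-\beta)^6}{\alpha(1-\alpha)^5}
$$
is strictly decreasing in both variables, and by symmetry so is
$\partial\Phi/\partial\beta$. Let $(b,b)$ be the unique point of the diagonal at which they
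vanish. Since $7^6<2\cdot9^5$, they are negative at $(\frac2{11},\frac2{11})$, and so
$b<\frac2{11}$. Both derivatives are nonnegative where $\alpha,\beta\leq b$, and nonpositive
where $\alpha,\beta\geq b$. On these two regions, therefore,
$$
\exp\Phi(\alpha,\beta)\leq\exp\Phi(b,b)=\frac{(1-b)^{10}}{(1-2b)^6}
<\frac{9^{10}}{7^6\,11^4}<2.025.
$$
Here we used the equation $b(1-b)^5=(1-2b)^6$, and the fact that $(1-x)^{10}/(1-2x)^6$
increases on $(0,\frac12)$. By compactness, there is a $\delta>0$ such that
$\exp\Phi\leq2.03$ outside the lobes. Markov's inequality shows that, with probability
$1-o(1)$, at most $2.031^n$ independent sets lie outside the lobes. On the other hand, the
total number of independent sets is always
$$
\sum_{I\subseteq U}2^{n-|\varGamma(I)|}\geq\sum_{I\subseteq U}2^{n-6|I|}=2.03125^n.
$$
This proves the assertion about sets in neither lobe.

Let $Z_U$ be the number of independent sets with $\alpha\geq\beta$, and $Z_V$ the number
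with $\beta\geq\alpha$. Deleting an edge~$uv$ cannot decrease~$Z_U$. It at most
doubles~$Z_U$, because removing $v\in V$ maps the new sets injectively to old ones.
Hence a transposition in one of the six matchings changes $\ln Z_U$ by at most $2\ln2$.
Exposing the $6n$ matching edges in turn and applying Azuma's inequality, we see that
$\ln Z_U$ is within $\frac12n^{2/3}$ of its mean with probability $1-o(1)$. The same holds
for $\ln Z_V$, which has the same mean by symmetry. Then each of $Z_U$ and~$Z_V$ is at
least a fraction $\frac12\exp(-n^{2/3})$ of the total. Discarding the exponentially small
fraction outside the lobes completes the proof.
\end{proof}

Fix a graph~$G$ with the property in the lemma. Sample a uniformly random independent set
$I\cup J$, and then a uniformly random~$A$ consistent with~$I$, so that $A$ has
distribution~$\pi$. Our aim is to recover $\beta$ from~$A$. Define
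$$
\hat\beta(I)=\frac{n-|\varGamma(I)|}{2n},\qquad
w(A)=1-\frac1{2n}\sum_{\substack{v\in V\\ v\text{ isolated in }A}}2^{\deg v},
$$
where $\deg v\leq6$ is the degree of~$v$ in~$G$.

Condition on~$I$. Then $J$ is a uniformly random subset of $V\setminus\varGamma(I)$, so
$\beta$ has mean $\hat\beta(I)$. The columns of~$A$ are independent. If
$v\notin\varGamma(I)$ then column~$v$ is unconstrained, and $v$ is isolated with probability
$2^{-\deg v}$. If $v\in\varGamma(I)$ then the column satisfies one nontrivial homogeneous
linear equation, and the probability is twice as large. So $w(A)$ has mean
$1-(n+|\varGamma(I)|)/2n$, which is again $\hat\beta(I)$. Both $\beta$ and $w(A)$ are sums
of independent terms with range at most $32/n$. By Hoeffding's inequality, both are within
$\delta/4$ of $\hat\beta(I)$, except with probability $\exp(-\Omega(n))$.

Combining this with Lemma~\ref{lem:lobes}, we find that, except with probability
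$\exp(-\Omega(n))$,
\begin{equation}\label{eq:sides}
\text{$\beta$, $\hat\beta(I)$ and $w(A)$ are all below $b-\delta/2$, or all above $b+\delta/2$.}
\end{equation}
Each of the two alternatives has probability at least $\frac14\exp(-n^{2/3})$ when $n$ is
large. Flipping one edge changes $w$ by at most $32/n$. We may therefore apply
Lemma~\ref{lem:barrier} with $a_0=b-\delta/2$ and $a_1=b+\delta/2$.

\begin{theorem}\label{thm:six}
Let $(\lambda,\mu)=(\frac12,1)$, and let $G$ be the random bipartite graph above, which has
$2n$ vertices and maximum degree at most six. With probability $1-o(1)$, every ergodic
$d$-cautious chain with stationary distribution~$\pi$ and $d\leq\delta n/32$ has mixing time
$\exp(\Omega(n))$. This includes the GS Process.
\end{theorem}

\section{Rapid mixing below degree six}\label{sec:five}

Let $G$ be an arbitrary bipartite graph once more. Glauber dynamics on the independent sets
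of~$G$ picks a uniformly random vertex and, with probability~$\frac12$, adds or removes it,
provided that the result is independent. Denote its relaxation time by~$t_G$.

\begin{lemma}\label{lem:compare}
For every $F:\states\to\mathbb R$ we have $\Var_\pi F\leq m(\frac12+t_G/N)\,\Dir(F)$.
\end{lemma}

\begin{proof}
Let $(I,A)$ be a uniformly random consistent pair, and put $g(I)=\Ex(F(A)\mid I)$. Then
$$
\Var_\pi F=\Ex\Var(F\mid I)+\Var_\omega g,
$$
and we bound the two terms separately.

Given~$I$, the set~$A$ is uniform on a subspace of $\Ftwo^E$. For each
$v\in\varGamma(I)$, fix an edge~$e_v$ from $v$ to~$I$. The subspace has a basis consisting
of the single edges that miss~$I$, and the pairs $\{e,e_v\}$ in which $e$ is another edge
from $v$ to~$I$. The coordinates of~$A$ in this basis are independent fair bits, so the
Efron--Stein inequality gives
$$
\Var(F\mid I)\leq\frac14\sum_B\Ex\big((F(A\oplus B)-F(A))^2\bigm|I\big),
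$$
where $B$ ranges over the basis. If $B=\{e,e'\}$, the square is at most
$2(\nabla_eF(A))^2+2(\nabla_{e'}F(A\oplus B))^2$, and $A\oplus B$ has the same conditional
distribution as~$A$. Each edge belongs to at most $m$ basis vectors. Averaging over~$I$, we get
$\Ex\Var(F\mid I)\leq\frac12m\,\Dir(F)$.

For the second term, regard $g$ as a function on independent sets, and write $I+u$ for
$I\cup\{u\}$. By the definition of~$t_G$,
\begin{equation}\label{eq:glauber}
\Var_\omega g\leq\frac{t_G}{2N}\sum_{u\in U}\sum_{I\not\ni u}\omega(I+u)\big(g(I+u)-g(I)\big)^2.
\end{equation}
Fix $u\in U$, with neighbours $v_1,\ldots,v_r$, and fix $I\not\ni u$. For $0\leq j\leq r$,
let $L_j$ be the set of $A\in\states$ in which each of $v_1,\ldots,v_j$ has an even number
of edges to~$I$, and every other vertex of~$V$ has an even number of edges to $I+u$. Thus
$L_0$ and~$L_r$ consist of the sets consistent with $I+u$ and with~$I$, respectively.

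Choose $A_0$ uniformly from~$L_0$, and obtain $A_j$ from $A_{j-1}$ as follows. If
$v_j\notin\varGamma(I)$, then $uv_j\notin A_{j-1}$, and we add this edge with
probability~$\frac12$. If $v_j\in\varGamma(I)$, we flip the edge $e_{v_j}$ exactly when
$uv_j\in A_{j-1}$; this is a bijection from $L_{j-1}$ to~$L_j$. In both cases $A_j$ is
uniform on~$L_j$ and $|L_j|\geq|L_{j-1}|$. At most one edge has changed, and it is incident
to~$v_j$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:path}
\big(g(I+u)-g(I)\big)^2\leq r\sum_{j=1}^r\sum_{e\ni v_j}\Ex\big(\nabla_eF(A_{j-1})\big)^2.
\end{equation}

Next we let $I$ vary, and show that for all $j$ and~$A$,
\begin{equation}\label{eq:load}
\sum_{I\not\ni u}\omega(I+u)\Pr(A_j=A)\leq2\pi(A).
\end{equation}
Let $Q$ be the number of consistent pairs. Then $\omega(I+u)=|L_0|/Q\leq|L_j|/Q$, so each
term is at most $1/Q$. A term is nonzero only if $A\in L_j$, which means that $I+u$ lies in
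the left kernel of $A\setminus\{uv_1,\ldots,uv_j\}$. That matrix differs from~$A$ in at most
one row, however large $j$ is, so its rank is at least $\rk A-1$. There are therefore at most
$2^{|U|-\rk A+1}=2Q\pi(A)$ nonzero terms, which proves~\eqref{eq:load}.

By \eqref{eq:path} and~\eqref{eq:load}, the inner sum in~\eqref{eq:glauber} is at most
$2\deg(u)\,\Dir(F)$. Summing over~$u$ gives $\Var_\omega g\leq(mt_G/N)\,\Dir(F)$.
\end{proof}

Chen, Liu and Yin~\cite{CLY} proved that Glauber dynamics has mixing time
$N^3(\log N)^{O(1)}$ on bipartite graphs with degrees at most $\Delta\geq3$ on one side, at
any fixed fugacity below $(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$. For $\Delta=5$ this
threshold is $256/243$. The uniform distribution has fugacity~$1$, so for such graphs
$t_G\leq N^3(\log N)^{O(1)}$, and also $m\leq5N$. Together with Lemmas \ref{lem:poincare}
and~\ref{lem:compare}, this yields our last theorem.

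\begin{theorem}\label{thm:five}
Let $(\lambda,\mu)=(\frac12,1)$. On every bipartite graph~$G$, the GS Process has mixing time
$O(m^3(1+t_G/N))$. If the vertices on one side of~$G$ have degree at most five, the mixing
time is at most $N^5(\log N)^{O(1)}$.
\end{theorem}

Goldberg and Jerrum~\cite{GJ} also considered a chain in the style of Swendsen and Wang.
From $I\subseteq U$ it chooses a uniformly random consistent~$A$, and then moves to a
uniformly random $I'$ consistent with~$A$. This chain has the same degree threshold. Take first
the graphs of \S\ref{sec:six}. In stationarity, both $(I,A)$ and $(I',A)$ are uniformly
random consistent pairs. By~\eqref{eq:sides}, the probability that $\hat\beta(I)$ and
$\hat\beta(I')$ lie on different sides of~$b$ is $\exp(-\Omega(n))$, although each side has
probability $\exp(-o(n))$. The conductance is thus exponentially small, and the mixing time is
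$\exp(\Omega(n))$.

In the other direction, performing the two half-steps in the opposite order gives a chain
on~$\states$ with the same nonzero eigenvalues, all of them positive. Its Dirichlet form is
$\Ex\Var(F\mid I)$. Let $e=uv$ be an edge, with $u\in U$. Given~$A$, the set~$I$ is uniform
on a subspace, so $u\notin I$ with probability at least~$\frac12$. Given any $I\not\ni u$,
the state of~$e$ is a fair bit independent of the other edges. It follows that
$\Ex\Var(F\mid I)\geq\frac18\Ex_\pi(\nabla_eF)^2$, and averaging over~$e$ gives
$\Ex\Var(F\mid I)\geq\Dir(F)/8m$. Lemma~\ref{lem:compare} now shows that this chain, too,
mixes in polynomial time whenever one side has degrees at most five.

\end{document}
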